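# Polynomiality of the structure coefficients of derived double-class algebras

Claude

*Autonomous unpublished manuscript*

## State of the art

Farahat and Higman [FH] proved that products of class sums in the symmetric group $\mathcal S_n$ have coefficients that are polynomials in $n$. Ivanov and Kerov [IK] explained this through a universal algebra mapping onto all the centres. The same property holds for the Hecke algebra of the pair $(\mathcal S_{2n},\mathcal B_n)$, see [AC, DF, T1].

The main theorem of Tout's thesis [T1, Chapter 4], see also [T2], covers both cases. Consider pairs $(G_n,K_n)$ satisfying seven hypotheses H.0–H.6. For large $n$, the theorem gives the coefficient of the double-class $\bar z$ in the product of $\bar x$ and $\bar y$ as
$$c_{xy}^z(n)=\frac{|\bar x|\,|\bar y|\,|K_{n-k_1}|\,|K_{n-k_2}|}{|K_n|\,|\bar z|}\sum_{k\le k_1+k_2}\frac{a(k)}{|K_{n-k}|},\tag{0}$$
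where $x\in G_{k_1}$, $y\in G_{k_2}$, and the numbers $a(k)\ge0$ do not depend on $n$.

Polynomiality is also known for centres of wreath products [W], for other algebras of conjugacy classes [Ne], and for $(\mathcal S_{kn},\mathcal S_k\wr\mathcal S_n)$ [Ö]. After work of Méliot [M] and of Wan and Wang [WW], Kannan and Ryba [KR] proved polynomiality in $q^n$ for the centres attached to classical groups over $\mathbb F_q$. Harman and Snowden [HS] define such algebras for oligomorphic groups with a measure.

These theorems concern the degree zero part of a larger algebra, the *derived double-class algebra*, or derived Hecke algebra [V]:
$$\operatorname{Ext}^*_{\Lambda G}(\Lambda[G/K],\Lambda[G/K])=\bigoplus_{x\in K\backslash G/K}H^*(K\cap xKx^{-1};\Lambda).$$
In the case of a centre it is the Hochschild cohomology ring of the group algebra.

Much is known about the additive behaviour of such groups as $n$ grows. There are theorems on stability [Na, Q, PS], splitting [D, S] and periodicity [Nag, NS, NSS]. See also [H, FHL] for related results in representation theory. We know of no polynomiality theorem for the multiplication of these algebras in positive degree.

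## Abstract

We extend Tout's theorem to all cohomological degrees. The structure coefficients of the derived algebras are polynomials in $n$, or in $q^n$. Their degree is at most that of the ordinary coefficient, whatever the cohomological degree. The result applies to every sequence satisfying Tout's hypotheses. It also applies when $K_n$ is a classical group over a finite local ring, and to derived Hecke algebras of $p$-adic groups.

For symmetric groups and wreath products the formula holds over $\mathbb Z$, for every $n$ at which the three double-classes exist. For classical groups over finite local rings it holds over $\mathbb Z$ for large $n$, and for every such $n$ once $q$ is inverted. A counter-example shows that this inversion cannot be omitted. We also construct a universal algebra mapping onto all the derived algebras. Except for the integral statement for large $n$, cohomology may be replaced by any Green functor.

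## 1. General framework: definitions and main theorems

### 1.1. Hypotheses and definitions

Fix an integer $q\ge1$. For $n\in\mathbb Z$, put $[n]=n$ if $q=1$, and $[n]=(q^n-1)/(q-1)$ otherwise. A function of $n$ is a *$q$-polynomial* if it is a polynomial in $[n]$ with rational coefficients. The Gaussian binomial $\binom nj_q$ is one, of degree $j$.

Let $G_0\subset G_1\subset\cdots$ be groups with finite subgroups $K_0\subset K_1\subset\cdots$, where $K_n\subset G_n$. Let $G$ and $K$ be the unions. Let $K^0\supset K^1\supset\cdots$ be subgroups of $K$, and put $K_n^k=K^k\cap K_n$. The sequence is *$q$-regular* if:

- **F.1** $K\cap G_n=K_n$ for all $n$.
- **F.2** $K^k$ commutes with $G_k$ for all $k$.
- **F.3** For each $r$, the group $K^r$ has finitely many double-classes $D$ in $K$, and each $|D\cap K_n|/|K_n^r|$ is a $q$-polynomial on $n\ge r$.

Some statements use the following further conditions.

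- **F.4** $K_k\cap K^k=1$ for all $k$.
- **F.5** $K^0$ contains $\bigcup_n\mathcal S_n$, with $\mathcal S_n\subset K_n$. Permutations fixing $1,\dots,k$ lie in $K^k$. If a permutation $\tau$ sends $i$ to $i+k$ for all $i\le n$, then $\tau K_n^j\tau^{-1}=K_{n+k}^{j+k}$ for $0\le j\le n$.
- **F.6** Every point of $G/K$ fixed by $K^n$ lies in $G_nK/K$.

A *Green functor* $E$ attaches a ring $E(L)$ to every finite group $L$. Every homomorphism $\varphi:L\to L'$ induces, functorially, a ring homomorphism $\varphi^*:E(L')\to E(L)$, and inner automorphisms induce the identity. For $L\subset L'$ there is an additive transfer $\operatorname{tr}_L^{L'}$, equal to the identity when $L=L'$. Transfers are transitive, commute with isomorphisms, and satisfy the Mackey and Frobenius formulas.

The main example is $H^*(-;\Lambda)$, for a commutative ring $\Lambda$. Representation rings and Burnside rings are others.

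We define $\mathcal H_n=\mathcal H(G_n,K_n;E)$ as in [V, §2]. Its elements are the equivariant functions $f$ on $(G_n/K_n)^2$, supported on finitely many orbits, with $f(u,v)\in E(\operatorname{Stab}(u,v))$. The product is
$$(ff')(u,v)=\sum_{w\bmod \operatorname{Stab}(u,v)}\operatorname{tr}_{\operatorname{Stab}(u,w,v)}^{\operatorname{Stab}(u,v)}\bigl(f(u,w)\,f'(w,v)\bigr),\tag{1}$$
where both factors are restricted to $\operatorname{Stab}(u,w,v)$. It is associative, because the Mackey and Frobenius formulas turn both triple products into the same sum over orbits of pairs $(w,w')$. For cohomology, this is the Ext algebra above, up to the convention on the order of composition [V, Ka].

Let $o\in G/K$ be the base point. By F.1 we may identify $G_n/K_n$ with $G_no$. Put
$$U(x)=K\cap xKx^{-1},\qquad U_n(x)=U(x)\cap K_n,\qquad E_\infty(x)=\varprojlim_n E(U_n(x)).$$
For cohomology, the limit is taken degree by degree. Elements $\alpha\in E_\infty(x)$ are called *stable classes*. We write $|_n$ for restriction to $U_n(x)$.

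For $x\in G_n$, let $[x,\alpha]_n\in\mathcal H_n$ be supported on the orbit of $(o,xo)$, with value $\alpha|_n$ at that pair. For $x,y,z\in G_n$, the *structure coefficient* is
$$c_n(\alpha,\beta)=\bigl([x,\alpha]_n\,[y,\beta]_n\bigr)(o,zo)\in E(U_n(z)).$$
For $E=H^0(-;\mathbb Z)$ and $\alpha=\beta=1$, it is the integer $c_{xy}^z(n)/|K_n|$.

### 1.2. Main results

Throughout Sections 1–3 the sequence is $q$-regular.

**Theorem 1.1.** *Let $x,y,z\in G_m$. Then $c_{xy}^z(n)/|K_n|$ is a $q$-polynomial on $n\ge m$. Let $d$ be its degree, with $d=0$ if it vanishes. Let $E$ be a Green functor, $\alpha\in E_\infty(x)$ and $\beta\in E_\infty(y)$.*

*(a) For each $r\ge m$ there are $\gamma_{j,r}\in E(U_r(z))$ such that*
$$c_n(\alpha,\beta)|_r=\sum_{j=0}^d\binom{n-r}{j}_q\gamma_{j,r}\qquad\text{for all }n\ge r.$$

*(b) If $q$ is invertible in $E$, for instance if $q=1$, there are unique $\gamma_0,\dots,\gamma_d\in E_\infty(z)$ such that*
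$$c_n(\alpha,\beta)=\sum_{j=0}^d\binom{n-m}{j}_q\gamma_j|_n\qquad\text{for all }n\ge m.$$

*(c) If $q^t=0$ in $E$ for some $t\geq 1$, there is $\gamma\in E_\infty(z)$ such that $c_n(\alpha,\beta)|_r=\gamma|_r$ whenever $r\ge m$ and $n\ge r+d+t-1$.*

*(d) Assume F.5 and fix $i$. There is $r\ge m$ with the following property. If $E=H^*(-;\Lambda)$, with $\Lambda$ arbitrary, and $\alpha,\beta$ are homogeneous of total degree $i$, there are $\gamma_j\in E_\infty(z)$ such that*
$$c_n(\alpha,\beta)=\sum_{j=0}^d\binom{n-r}{j}_q\gamma_j|_n\qquad\text{for all }n\ge r.$$

The next theorem shows that nothing is lost by working with stable classes.

**Theorem 1.2.** *Let $x\in G_m$.*

*(a) If F.4 holds and $q$ is invertible in $E$, then $E_\infty(x)\to E(U_n(x))$ is a split surjection of abelian groups for every $n\ge m$.*

*(b) If F.5 holds, then for each $i$ and all large $n$, the restriction $H^i(U_{n+1}(x);\Lambda)\to H^i(U_n(x);\Lambda)$ is bijective for every $\Lambda$.*

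Choose in each double-class of $K$ in $G$ a representative $x$ lying in $G_n$ with $n$ as small as possible. Let $\mathcal R$ be the ring of $q$-polynomials taking values in $\mathbb Z[1/q]$ on $\mathbb Z$. Suppose $q$ is invertible in $E$, and put
$$\mathcal A=\bigoplus_x\mathcal R\otimes E_\infty(x).$$
Define $\mathrm{ev}_n:\mathcal A\to\mathcal H_n$ by sending $P\otimes\alpha$ to $P(n)[x,\alpha]_n$ if $x\in G_n$, and to $0$ otherwise.

**Theorem 1.3.** *Assume F.4–F.6, and let $q$ be invertible in $E$. There is a unique $\mathcal R$-bilinear product on $\mathcal A$ for which every $\mathrm{ev}_n$, $n\ge0$, is multiplicative. This product is associative, and every $\mathrm{ev}_n$ is surjective.*

Over a field, we obtain a statement about scalar coefficients.

**Corollary 1.4.** *Assume F.4. Let $\Lambda$ be a field in which $q\ne0$, and let $E=H^*(-;\Lambda)$. The algebras $\mathcal H_n$ have bases, indexed by an increasing sequence of sets, with the following properties.*

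1. *Each structure constant is a fixed $\Lambda$-linear combination of $\binom n0_q,\dots,\binom nd_q$, for all $n$ at which its three indices occur. Here $d$ depends only on the three underlying double-classes.*
2. *In characteristic $\ell>0$, it is periodic in $n$ with period dividing $e\ell^s$. Here $e$ is the order of $q$ modulo $\ell$, and $s\geq0$ is least with $e\ell^s>d$.*

In particular, the bound on the period does not depend on the cohomological degree.

## 2. Polynomial systems and their transfers

Let $S$ be the shift operator, $(Sf)(n)=f(n+1)$. Put $\chi_d=\prod_{j=0}^d(S-q^j)$. This operator kills the $q$-polynomials of degree at most $d$.

**Observation 2.1.** Let $A$ be an abelian group, and let $f:\{n\ge r\}\to A$ be killed by $\chi_d$. Then
$$f(n)=\sum_{j=0}^d\binom{n-r}j_qa_j$$
for unique $a_j\in A$. Indeed, $\chi_d$ is monic, so $f$ is determined by $f(r),\dots,f(r+d)$. On these points the binomials form a unitriangular integer matrix.

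If $q$ acts invertibly on $A$, the recurrence can also be run backwards. Thus $f$ extends uniquely to a function $\mathbb Z\to A$ killed by $\chi_d$. It follows in the same way that, for any fixed $r$, the functions $\binom{n-r}j_q$ with $j\ge0$ form a $\mathbb Z[1/q]$-basis of $\mathcal R$.

**Definition 2.2.** Let $K^m\subset U\subset K$ be subgroups, and put $U_n=U\cap K_n$. A *polynomial system for $U$ from level $m$* is a $U$-set $Y$, written as an increasing union of finite $U_n$-stable subsets $Y_n$ for $n\ge m$, with the following property. For every $r\ge m$, the group $K^r$ has finitely many orbits $O$ on $Y$, and each $|O\cap Y_n|$ is a $q$-polynomial on $n\ge r$.

If $K^m\subset U'\subset U$ and $Y'\subset Y$ is $U'$-stable, then the sets $Y'\cap Y_n$ form a polynomial system for $U'$.

**Lemma 2.3.** *Let $K^m\subset V\subset K$, $X=K/V$ and $X_n=K_nV/V$. This is a polynomial system for $K$ from level $m$. Moreover, $X_r=X^{K^r}$ for all $r\ge m$.*

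*Proof.* Let $r\ge m$, let $O$ be a $K^r$-orbit, and let $\widetilde O$ be its preimage in $K$. Both $\widetilde O$ and $V$ are unions of double-classes of $K^r$. By F.3 there are finitely many orbits, and
$$|O\cap X_n|=\frac{|\widetilde O\cap K_n|}{|V\cap K_n|}=\frac{A([n])}{B([n])}\qquad(n\ge r)$$
for rational polynomials $A,B$ with $B([n])\neq0$.

Write $A=QB+R$ with $\deg R<\deg B$. Let $N$ be a common denominator of the coefficients of $Q$. Then $NR([n])/B([n])$ is an integer that tends to $0$. Hence $R=0$, which proves the first claim.

By F.2, the group $K^r$ fixes $X_r$ pointwise. Conversely, let $\{w\}$ be a one-point $K^r$-orbit. The polynomial $|\{w\}\cap X_n|$ equals $1$ for large $n$, so it equals $1$ at $n=r$. ∎

Apply the lemma to $X=Kxo$, with $x\in G_m$. Since $K^n$ fixes $G_no$ pointwise, we get
$$Kxo\cap G_no=K_nxo\qquad(n\ge m).\tag{2}$$
Thus a pair of points of $G_no$ lies in $G\cdot(o,xo)$ if and only if it lies in $G_n\cdot(o,xo)$.

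Let $Y$ be a polynomial system for $U$. A *coherent family* $\xi$ consists of elements $\xi_L(w)\in E(L)$, one for each $w\in Y$ and each finite subgroup $L\subset U$ fixing $w$. They must be compatible with restriction and with conjugation by $U$. Its *total transfer* at level $n$ is
$$T_n=\sum_{w\in U_n\backslash Y_n}\operatorname{tr}_{U_{n,w}}^{U_n}\xi_{U_{n,w}}(w)\in E(U_n),$$
where $U_{n,w}$ is the stabilizer of $w$ in $U_n$.

**Proposition 2.4.** *Let $d$ be the degree of $|Y_n|$, with $d=0$ if $Y$ is empty. Then $T_n$ satisfies statements (a), (b), (c) of Theorem 1.1, with $U$ in place of $U(z)$.*

*Proof.* (a) Fix $r\ge m$. For $n\ge r$, the Mackey formula and coherence give
$$T_n|_r=\sum_{w\in U_r\backslash Y_n}\eta(w),\qquad\text{where }\ \eta(w)=\operatorname{tr}_{U_{r,w}}^{U_r}\xi_{U_{r,w}}(w).$$
The element $\eta(w)$ does not depend on $n$, and it is constant on $U_r$-orbits.

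An element $k\in K^r$ commutes with $U_r$. Hence $U_{r,kw}=U_{r,w}$, and conjugation by $k$ is the identity on this group. Coherence then gives $\eta(kw)=\eta(w)$.

Let $\Omega$ be one of the finitely many orbits of $U_rK^r$ on $Y$. We have shown that $\eta$ has a constant value $\eta_\Omega$ on $\Omega$, and that all $U_r$-orbits in $\Omega$ have the same size $s_\Omega$. Therefore
$$T_n|_r=\sum_\Omega P_\Omega(n)\,\eta_\Omega,\qquad P_\Omega(n)=\frac{|\Omega\cap Y_n|}{s_\Omega}.\tag{3}$$
Each $P_\Omega$ is an integer-valued $q$-polynomial on $n\ge r$. Since $0\le P_\Omega(n)\le|Y_n|$, its degree is at most $d$. So $f_r(n)=T_n|_r$ is killed by $\chi_d$, and Observation 2.1 gives (a).

(b) The operator $\chi_d$ is the same for all $r$. Extend each $f_r$ to $\mathbb Z$ by Observation 2.1. The functions $f_{r+1}|_r$ and $f_r$ agree for $n\ge r+1$, so they agree everywhere. Hence
$$\gamma(n)=(f_r(n))_{r\ge m}$$
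is a stable class for every $n\in\mathbb Z$.

The function $\gamma$ is killed by $\chi_d$, so $\gamma(n)=\sum_j\binom{n-m}j_q\gamma_j$ for stable classes $\gamma_j$. For $n\ge m$ we have $\gamma(n)|_n=f_n(n)=T_n$.

For uniqueness, note that any solution, once restricted to level $r$, agrees with $f_r$ for $n\ge r$. It therefore agrees with $f_r$ everywhere.

(c) The coefficient of $q^i$ in $\binom Nj_q$ counts the partitions of $i$ inside a $j\times(N-j)$ rectangle. So $\binom Nj_q$ is constant modulo $q^t$ for $N\ge j+t-1$. By (a), the function $f_r$ is constant for $n\ge r+d+t-1$. These constants are compatible with restriction, and they define $\gamma$. ∎

The multiplicities $P_\Omega(n)$ in (3) are non-negative integers and do not depend on $E$ or $\xi$.

## 3. Proof of the main theorems

### 3.1. Proof of Theorem 1.1 (a)–(c)

Put
$$Y=\{w\in G/K:\ (o,w)\in G\cdot(o,xo)\ \text{ and }\ (w,zo)\in G\cdot(o,yo)\},\qquad Y_n=Y\cap G_no.$$
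This is a $U(z)$-stable subset of $Kxo$. By Lemma 2.3 and (2), it is a polynomial system for $U(z)$ from level $m$. By (2) again, $Y_n$ is exactly the set of points $w$ in the relative positions required in the sum (1) for $c_n(\alpha,\beta)$. In particular, $|Y_n|=c_{xy}^z(n)/|K_n|$.

Let $(u,v)=g\cdot(o,xo)$ with $g\in G$, and let $L$ be a finite group fixing $u$ and $v$. For large $N$, the map $h\mapsto g^{-1}hg$ sends $L$ into $U_N(x)$. Let $\alpha_L(u,v)$ be the pull-back of $\alpha|_N$ along this map.

This class does not depend on $N$, because $\alpha$ is stable. It does not depend on $g$ either: for large $N$, another choice changes the map by an inner automorphism of $U_N(x)$. Define $\beta_L$ in the same way. Then
$$\xi_L(w)=\alpha_L(o,w)\,\beta_L(w,zo)$$
is a coherent family on $Y$. By (1), its total transfer is $c_n(\alpha,\beta)$. Now apply Proposition 2.4. ∎

### 3.2. Proof of Theorem 1.2 (a) and Corollary 1.4

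We use Dold's operation of inflation followed by transfer [D, S], and evaluate the resulting polynomial at its lowest level.

Since $m$ may be increased, it suffices to treat $n=m$. Put $U=U(x)$ and $V=U_mK^m$. By F.2 and F.4, $V=U_m\times K^m$. Let $\pi:V\to U_m$ be the projection.

The subset $Y=U/V$ of $K/V$ is a polynomial system for $U$, and $Y_m$ consists of the base point alone. For $a\in E(U_m)$, put
$$\xi_L(gV)=\bigl(h\mapsto\pi(g^{-1}hg)\bigr)^*a.$$
This is well defined, since inner automorphisms of $U_m$ act trivially. It is a coherent family with $T_m=a$.

Proposition 2.4 (b) gives a stable class $\gamma_0$ with $\gamma_0|_m=a$. By uniqueness, $\gamma_0$ depends additively on $a$. This proves Theorem 1.2 (a).

For the corollary, fix a representative $x$, first occurring in $G_l$, and fix a degree $i$. Choose a basis of $H^i(U_l(x))$, and give its elements level $l$. For each $n>l$, choose a basis of the kernel of $H^i(U_n(x))\to H^i(U_{n-1}(x))$, and give its elements level $n$. Lift all these elements to stable classes.

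The classes of level at most $n$ restrict to a basis of $H^i(U_n(x))$, and the others restrict to zero. So the coordinates of $\gamma|_n$ do not depend on $n$, for any stable class $\gamma$. By (2), the representatives lying in $G_n$ index $K_n\backslash G_n/K_n$. We thus obtain bases of the $\mathcal H_n$, and Theorem 1.1 (b) gives the first claim.

In characteristic $\ell$, the polynomial $\chi_d$ divides
$$\prod_{j=0}^{e\ell^s-1}(S-q^j)=(S^e-1)^{\ell^s}=S^{e\ell^s}-1.$$
This gives the period. ∎

### 3.3. Proof of Theorems 1.2 (b) and 1.1 (d)

For symmetric, linear and symplectic groups, stability theorems of this kind are in [Na] and [PS, Theorems L and M]. We give a uniform proof. It is a variant of Quillen's spectral sequence method in which all stabilizers are treated at once.

Call a $K$-set $X$ *small* if it has finitely many orbits and each point is fixed by some $K^a$. Put $X_n=X^{K^n}$. Lemma 2.3 has three consequences.

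- For large $n$, the set $X_n$ meets each $K$-orbit in exactly one $K_n$-orbit.
- A surjection $X'\to X$ of small sets induces a surjection $X'_n\to X_n$ for large $n$.
- Each $K^a$ has finitely many orbits on a small set, so fibre products of small sets are small.

Put $h_i(X,n)=H_i(K_n;\mathbb Z[X_n])$. We prove by induction on $i$ that, for every small $X$, the map $h_i(X,n)\to h_i(X,n+1)$ is bijective for large $n$.

The case $i=0$ is the first consequence above. Let $i\ge1$. The groups $h_i(X,n)$ are finite, so it suffices to show that the cokernel $C(X,n)$ of this map vanishes for large $n$.

*Step 1. A surjection $X'\to X$ of small sets induces a surjection $C(X',n)\to C(X,n)$ for large $n$.*

Let $\rho_j(X,n)$ be the $j$-th homology of the mapping cone between the bar complexes at levels $n$ and $n+1$. Let $X^{(p)}$ be the $(p+1)$-fold fibre power of $X'$ over $X$. For large $n$, the complex $\mathbb Z[X_n^{(\bullet)}]$ resolves $\mathbb Z[X_n]$. This gives a spectral sequence
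$$E^1_{p,j}=\rho_j(X^{(p)},n)\Longrightarrow\rho_{p+j}(X,n).$$

By induction and the long exact sequence of the cone, for large $n$ we have $E^1_{p,j}=0$ whenever $j<i$ and $p\le i$. For the same reason, $\rho_i=C$ for both $X$ and $X'$. The edge map $\rho_i(X',n)\to\rho_i(X,n)$ is therefore onto.

*Step 2. The cokernels vanish.*

By Shapiro's lemma, $h_i(K/K^a,n)=H_i(K_n^a;\mathbb Z)$ for $n\ge a$. By F.5, the cycle $(1\,2\cdots n+1)\in K^0_{n+1}$ conjugates $K_n^0$ onto $K^1_{n+1}$. These two subgroups thus have the same image in $H_i(K^0_{n+1};\mathbb Z)$. So the map
$$C(K/K^1,n)\to C(K/K^0,n)$$
is zero. It is onto for large $n$ by Step 1, and hence $C(K/K^0,n)=0$ for large $n$.

By F.5, the pair $(K^a_{n+a+1},K^a_{n+a})$ is conjugate to $(K^0_{n+1},K^0_n)$. So $C(K/K^a,n)=0$ for large $n$. Every small set is a quotient of a finite disjoint union of sets $K/K^a$, and Step 1 completes the induction.

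Taking $X=K/U(x)$ gives stability for $H_i(U_n(x);\mathbb Z)$. The universal coefficient theorem then gives Theorem 1.2 (b).

For Theorem 1.1 (d), choose $r\ge m$ beyond which $H^i(U_n(z);\Lambda)$ is stable. Lift the classes $\gamma_{j,r}$ of part (a) to stable classes. The two sides of the desired identity agree after restriction to level $r$, and this restriction is injective. ∎

### 3.4. Proof of Theorem 1.3

We must control the polynomials at values of $n$ for which $x$ or $y$ does not yet lie in $G_n$.

**Lemma 3.1.** *Assume F.5, and let $X$ be a transitive small $K$-set. Then the sets $X^{K^n}$ form a polynomial system for $K$ from level $0$.*

*Proof.* Let $O=K^rw$ be an orbit. Choose $b\ge r$ such that $K^b$ fixes $w$. Lemma 2.3 applies to $X$ from level $b$. In particular, $K^r$ has finitely many orbits, and all the sets $X^{K^n}$ are finite.

For $n\ge b$, choose a permutation $\tau_n$ sending $i$ to $i+b$ for all $i\le n$. Two choices differ on the right by an element of $K^n$, which commutes with $K_n$ and fixes $w$. Hence conjugation by $\tau_n$ on $K_n^0$ defines a single isomorphism $\sigma:K^0\to K^b$, with $\sigma(K^j)=K^{j+b}$. For the same reason, $w'=\tau_nw$ does not depend on $n$.

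For $g\in K_n^0$ we have $\sigma(g)w'=\tau_ngw$. So $\sigma(g)$ fixes $w'$ exactly when $g$ fixes $w$. Thus $gw\mapsto\sigma(g)w'$ is a $\sigma$-equivariant bijection from $O$ to $O'=K^{r+b}w'$. For every $n\ge r$ this gives
$$|O\cap X^{K^n}|=|O'\cap X^{K^{n+b}}|.$$
By Lemma 2.3, the right side is a polynomial in $[n+b]=q^b[n]+[b]$ throughout this range. ∎

Let $x,y,z$ be representatives, with $z$ first occurring in $G_l$. Define $Y$, $Y_n$ and $\xi$ as in §3.1. By F.6, $Kxo\cap G_no=(Kxo)^{K^n}$ for all $n$. By Lemma 3.1, $Y$ is therefore a polynomial system for $U(z)$ from level $l$. Proposition 2.4 gives $\gamma^z\in\mathcal R\otimes E_\infty(z)$ with
$$\gamma^z(n)|_n=T_n\qquad\text{for all }n\ge l.$$

If $x,y\in G_n$, then $T_n$ is the $z$-component of $\mathrm{ev}_n(1\otimes\alpha)\,\mathrm{ev}_n(1\otimes\beta)$. Otherwise $Y_n$ is empty, by the minimal choice of representatives, and both quantities are zero.

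Only finitely many $z$ have $Y\ne\emptyset$. Indeed, if $x,y\in G_m$ and $h\in K$, the class $KxhyK$ depends only on $K^mhK^m$. We may therefore define
$$(1\otimes\alpha)(1\otimes\beta)=\sum_z\gamma^z,$$
and every $\mathrm{ev}_n$ is then multiplicative.

By the uniqueness argument in Proposition 2.4 (b), $\bigcap_n\ker\mathrm{ev}_n=0$. This gives uniqueness and associativity of the product. Surjectivity follows from Theorem 1.2 (a). ∎

## 4. Applications and polynomiality results

### 4.1. The hypotheses in the case of Tout's framework

In [T1], subgroups $K_n^k\subset K_n$ are given for $k\le n$, subject to the following conditions.

- **H.0** $K_{n+1}xK_{n+1}\cap G_n=K_nxK_n$ for $x\in G_n$.
- **H.1** $K_n^k\cong K_{n-k}$.
- **H.2** $K_n^k$ commutes with $G_k$.
- **H.3** $K^k_{n+1}\cap K_n=K_n^k$.
- **H.4** $K^a_{n+1}gK^b_{n+1}\cap K_n=K_n^agK_n^b$ for $g\in K_n$.
- **H.5** Each $K_n^agK_n^b$ meets $K_{a+b}$.
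- **H.6** If $g\in K_l$, with $l$ least possible in $K_n^agK_n^b$, then $gK_n^ag^{-1}\cap K_n^b=K_n^{\max(a,b,l)}$.

We state H.2 and H.6 as they are used in the proofs of [T1]. The printed H.2 has $K_k$ in place of $G_k$, and the printed H.6 omits the maximum with $a$ and $b$.

**Proposition 4.1.** *A sequence satisfying H.0–H.6 is $q$-regular for some $q$.*

*Proof.* Put $K^k=\bigcup_nK_n^k$. By H.3 this agrees with our notation, and by H.6 with $g=1$ these groups decrease. F.1 follows from H.0 with $x=1$, and F.2 is H.2.

Let $D$ be a double-class of $K^r$, and let $k\ge r$ be least with $D\cap K_k\ne\emptyset$. By H.5, $k\le2r$, so there are finitely many such $D$. Put $t_j=|K_j|/|K_{j-1}|$. For $n\ge k$, hypotheses H.1, H.4 and H.6 give
$$\frac{|D\cap K_n|}{|K_n^r|}=\frac{|K_{n-r}|}{|K_{n-k}|}=t_{n-r}\,t_{n-r-1}\cdots t_{n-k+1}.\tag{4}$$

For $r=1$, suppose there are $a$ classes with $k=1$ and $c$ classes with $k=2$. Summing (4) gives $t_1=a$ and $t_n=a+ct_{n-1}$ for $n\geq 2$.

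If $c\ge1$, take $q=c$. Then $t_n=a[n]$, and (4) becomes $\prod_{i=0}^{k-r-1}a[n-r-i]$. This $q$-polynomial vanishes for $r\le n<k$, as required.

If $c=0$, the sum of $|D\cap K_n|/|K_n^r|$ over all $D$ is $a^r$ for every $n\ge r$. The classes with $k=r$ each contribute $1$, and at $n=r$ they account for the whole sum. So there are no other classes, and F.3 holds with $q=1$. ∎

**Remark.** Insert (4) into the count in Lemma 2.3, and use the symmetry $c_{xy}^z|\bar z|=c_{x^{-1}z}^y|\bar y|$. This gives formula (0) with $k_1=k_2=m$.

For a wreath product $K_n=\Gamma\wr\mathcal S_n$, the set $K/K^r$ consists of $\Gamma$-labelled injections $\{1,\dots,r\}\to\{1,2,\dots\}$. A $K^r$-orbit of injections having $j$ values above $r$ has
$$|\Gamma|^j(n-r)(n-r-1)\cdots(n-r-j+1)$$
points at level $n$. So F.3 holds with $q=1$, and F.4 and F.5 are clear.

Theorem 1.1 (b) therefore holds over $\mathbb Z$ for the four families to which [T1] applies its theorem:

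- the centre of the group algebra of $\mathcal S_n$;
- the centre of the group algebra of $\mathcal B_n$;
- the pair $(\mathcal S_{2n},\mathcal B_n)$;
- the pair $(\mathcal S_{n+1}\times\mathcal S_n,\operatorname{diag}\mathcal S_n)$.

It also holds over $\mathbb Z$ for $(\mathcal S_{kn},\Gamma\wr\mathcal S_n)$, for every $\Gamma\subset\mathcal S_k$.

### 4.2. The hypotheses in the case of classical groups

Let $\mathfrak o$ be a finite commutative local ring whose residue field has $q$ elements. Let $R$ be a finite $\mathfrak o$-algebra and $Z$ a finite $\mathfrak o$-module. A *form* on a finite $R$-module $M$ is any function $\omega:M\times M\to Z$ with $\omega(0,0)=0$. The orthogonal sum $\perp$ adds the forms of the summands.

Fix a module with form $W_0$. Fix also a non-zero module $B=B^+\oplus B^-$ with a form
$$\omega_B(v_1,v_2)=\sum_{i,j\in\{1,2\}}b_{ij}(v_i^+,v_j^-),$$
where the $b_{ij}:B^+\times B^-\to Z$ are $\mathfrak o$-bilinear. Put $K_n=\operatorname{Aut}(W_0\perp B^n)$. Let $K_n^k$ be the automorphism group of the last $n-k$ copies of $B$.

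This gives the following groups.

- With $B=B^+=R$, $W_0=0$ and $Z=0$, we get $GL_n(R)$.
- With $B$ a hyperbolic plane, we get symplectic, orthogonal and unitary groups, in any characteristic. A quadratic form $Q$ is encoded by $\omega(v_1,v_2)=Q(v_1)$.

Conditions F.4 and F.5 are immediate.

**Proposition 4.2.** *These groups satisfy F.3.*

Over fields, related counts are in [KR, HS]. Our proof combines Lovász's method of counting homomorphisms [L] with a Fourier transform.

*Proof.* Fix $r$ and put $W=W_0\perp B^r$. A *framed module* is a module with form $M$, together with $R$-linear maps $i:W\to M$ and $p:M\to W$. We frame $M\perp B$ by extending $i$ and $p$ by zero. Framings of $B^N$ and $B^{N'}$ are *equivalent* if they become isomorphic after adding copies of $B$.

*Step 1. There are finitely many equivalence classes.*

The group $GL_N(\mathbb Z)$ acts isometrically on $B^N$, by $g$ on $(B^+)^N$ and by $g^{-\mathsf T}$ on $(B^-)^N$. A framing is a pair $(a,a')\in A^N\times A'^N$, where
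$$A=\operatorname{Hom}(W,B^+)\oplus\operatorname{Hom}(B^-,W),\qquad A'=\operatorname{Hom}(W,B^-)\oplus\operatorname{Hom}(B^+,W).$$
The matrix $g$ sends this pair to $(ga,g^{-\mathsf T}a')$.

By subtracting equal entries, we can leave $a$ with at most $|A|$ non-zero entries. We then work only in the coordinates where $a$ vanishes, and leave $a'$ with at most $|A'|$ non-zero entries there. So every class has a representative on $B^{N_0}$, where $N_0=|A|+|A'|$.

*Step 2. Multiplicative invariants.*

Let $\theta=(T,i_T,\psi)$ consist of a finite $R$-module $T$, a linear map $i_T:W\to T$, and a complex character $\psi$ of the finite group $\{\text{forms on }T\}\times\operatorname{Hom}(T,W)$. For a framed module $M$, put
$$h_\theta(M)=\sum_{\varphi:T\to M,\ \varphi i_T=i}\psi(\varphi^*\omega,\,p\varphi).$$
Splitting $\varphi$ into its components gives
$$h_\theta(M\perp B)=\kappa_\theta\,h_\theta(M),\qquad\sum_{\text{framings }M\text{ of }B^N}h_\theta(M)=s_\theta^N\quad(N\ge0).\tag{5}$$
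Here
$$\kappa_\theta=\sum_{\varphi:T\to B,\ \varphi i_T=0}\psi(\varphi^*\omega_B,0),\qquad s_\theta=\sum_{\varphi:T\to B}\ \sum_{p:B\to W}\psi(\varphi^*\omega_B,p\varphi).$$

Both sums have the shape $\sum_{u\in A_1,\,v\in A_2}\psi(\Phi(u,v))$, with $\Phi$ bilinear over $\mathfrak o$. For $\kappa_\theta$, take $u=\varphi^+$ and $v=\varphi^-$. For $s_\theta$, take $u=(\varphi^+,p|_{B^-})$ and $v=(\varphi^-,p|_{B^+})$.

Such a sum equals $|A_2|$ times the order of the submodule $\{u:\psi(\Phi(u,\cdot))=1\}$. Hence $\kappa_\theta$ and $s_\theta$ are powers of $q$.

*Step 3. If $M_1,\dots,M_k$ are pairwise non-isomorphic framed modules of equal cardinality, the functions $\theta\mapsto h_\theta(M_j)$ are linearly independent.*

Suppose that $\sum_j\lambda_jh_\theta(M_j)=0$ for all $\theta$. Fourier inversion in $\psi$ gives $\sum_j\lambda_j\hom(T,M_j)=0$ for every framed module $T$. Here $\hom$ counts linear maps compatible with the forms and the framings.

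Sorting these maps by their kernel gives
$$\hom(T,M)=\sum_{T_0}\operatorname{inj}(T/T_0,M).$$
The sum is over submodules $T_0$ such that $\omega$ and $p$ descend to $T/T_0$, and $\operatorname{inj}$ counts the injective maps. Induction on $|T|$ gives $\sum_j\lambda_j\operatorname{inj}(T,M_j)=0$. Taking $T=M_j$ gives $\lambda_j=0$.

Since $\kappa_\theta\ne0$, it follows from (5) that $B$ can be cancelled: $M\perp B\cong M'\perp B$ implies $M\cong M'$.

*Step 4. The number $\nu_C(N)$ of framings of $B^N$ in a class $C$ is a polynomial in $q^N$ on $N\ge0$.*

By (5), the number $h_\theta(C)=\kappa_\theta^{-N}h_\theta(M)$ is the same for all framings $M\in C$ of all $B^N$. Moreover,
$$\sum_C\nu_C(N)\,h_\theta(C)=(s_\theta/\kappa_\theta)^N.$$
Apply Step 3 to representatives on $B^{N_0}$. It shows that the matrix $(h_\theta(C))$ has independent columns. So $\nu_C(N)$ is a Laurent polynomial in $q^N$, for all $N\ge0$.

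Its values are integers, so its coefficients are rational. After clearing denominators, its part of negative degree is an integer tending to $0$. That part therefore vanishes.

*Step 5. Conclusion.*

Let $\iota$ and $\pi$ be the inclusion of $W$ into $W\perp B\perp B\perp\cdots$ and the projection onto $W$. The pair $(\iota,\pi)$ has stabilizer $K^r$, so we identify $K/K^r$ with its orbit.

A pair in this orbit consists of two endomorphisms of $W$ and a framing of some $B^N$. A $K^r$-orbit $O$ consists of all pairs with two given endomorphisms and with framing in a given class $C$.

By cancellation, a pair in $O$ lies in $K_n\cdot(\iota,\pi)$ exactly when its framing is supported on $B^{n-r}$. For the double-class $D$ corresponding to $O$, this gives
$$|D\cap K_n|/|K_n^r|=\nu_C(n-r).$$
Steps 1 and 4 now give F.3. ∎

Theorems 1.1 and 1.2 thus apply to any overgroups $G_n$ satisfying F.1 and F.2. Examples are $(GL_{2n}(\mathbb F_q),Sp_{2n}(\mathbb F_q))$, $(GL_n(\mathbb F_{q^2}),GL_n(\mathbb F_q))$, and the pair $(K_n\times K_n,\operatorname{diag}K_n)$ with $K_n=GL_n(\mathbb Z/p^k)$.

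### 4.3. Derived Hecke algebras of $p$-adic groups

Let $F$ be a non-archimedean local field, with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbb F_q$. Let $E$ be continuous cohomology with coefficients in a discrete commutative ring. Formula (1) then defines the derived Hecke algebra [V, Ka].

**Corollary 4.3.** *Theorem 1.1 (a)–(c) holds for the pairs $(GL_n(F),GL_n(\mathcal O))$ and $(Sp_{2n}(F),Sp_{2n}(\mathcal O))$, with $c_{xy}^z(n)/|K_n|$ read as the usual Hecke coefficient $|Y_n|$.*

*Proof.* Replace finite subgroups by closed subgroups of the groups $K_N$. The proofs in Proposition 2.4 and §3.1 then use the finiteness of $K_n$ only through Lemma 2.3, applied to $Kxo$.

Choose $t\geq0$ such that $\varpi^tx$ and $\varpi^tx^{-1}$ are integral. Then $U(x)$ contains every element of $K$ congruent to $1$ modulo $\varpi^{2t+1}$. Reduction maps $K_n$ and $K^r$ onto the corresponding groups over $\mathcal O/\varpi^{2t+1}$. So $Kxo$ is a transitive set for one of the sequences of §4.2, and Lemma 2.3 applies to it. ∎

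## 5. The case of centres: Hochschild cohomology

Let $K_n$ be a wreath product or one of the groups of §4.2. Consider the pairs $(K_n\times K_n,\operatorname{diag}K_n)$. The set $G/K$ is then $K$, with the conjugation action.

Conditions F.1 and F.2 are clear. For F.6, let $g\in K_N$ commute with $K^n$, where $N>n$. Then $g$ commutes with the permutation exchanging the blocks $n+1,\dots,N$ with the blocks $N+1,\dots,2N-n$. It therefore acts trivially on the former blocks and preserves their complement, so $g\in K_n$.

By the product formula of Siegel and Witherspoon [SW], $\mathcal H_n$ with $E=H^*(-;\Lambda)$ is the Hochschild cohomology ring
$$HH^*(\Lambda K_n)=\bigoplus_gH^*(C_{K_n}(g);\Lambda).$$

**Corollary 5.1.** *All the results of §1.2 hold for the rings $HH^*(\Lambda K_n)$. If $\Lambda$ is a field in which $q\neq0$, the formula of Theorem 1.1 (b) also holds for the Gerstenhaber bracket.*

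*Proof.* Only the last claim remains. The bracket $[a,b]$ is a signed sum of $\Delta(ab)$, $\Delta(a)b$ and $a\Delta(b)$, where $\Delta$ is the Batalin–Vilkovisky operator [Tr].

By [BKL], $\Delta$ preserves each summand $H^*(C(g))$. There it is the pull-back along $\mathbb Z\times C(g)\to C(g)$, $(t,h)\mapsto g^th$, followed by evaluation on the generator of $H_1(\mathbb Z)$. Hence $\Delta$ commutes with restriction and acts on stable classes. Now apply Theorem 1.1 (b) to each of the three terms. ∎

For $\mathcal S_n$, suppose that $x,y,z$ move $a,b,c$ points respectively and that $c_{xy}^z\not\equiv0$. Then $d\le(a+b-c)/2$, by [IK] (see [T1, Chapter 2]). This bound therefore holds in every degree of $HH^*(\mathbb Z\mathcal S_n)$.

**Example 5.2.** Take $\mathcal S_n$, $\Lambda=\mathbb F_2$, $x=y=(1\,2)$ and $z=1$, so that $d=2$. Let $u,v\in H^1(\mathcal S_2\times\mathcal S_{n-2})$ be the signs of the two factors. The sign $\varepsilon$ of $\mathcal S_n$ restricts to $u+v$. The Frobenius formula gives
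$$c_n(v^k,1)=\operatorname{tr}(v^k)=\binom n2\varepsilon^k+\sum_{i=1}^k\binom ki\varepsilon^{k-i}\operatorname{tr}(u^i).$$
For $i\ge1$, the Mackey formula shows that $\operatorname{tr}(u^i)$ is stable, since $u$ vanishes on the stabilizer in $\mathcal S_n$ of $\{n,n+1\}$. Also $\varepsilon^k\ne0$. So the degree bound $2$ and the period bound $4$ are attained in every cohomological degree.

**Counter-example 5.3.** Theorem 1.1 (b) can fail when $q$ is not invertible. Take $K_n=GL_n(\mathbb F_p)$ with $p$ odd, $\Lambda=\mathbb F_p$, $x=y=-I_2\in K_2$ and $z=1$. Then $U_n(x)=K_2\times K_{n-2}$.

Since $p$ divides $|K_2|$, there is a non-zero class $a\in H^i(K_2;\mathbb F_p)$ with $i>0$. Its inflations to $U_n(x)$ form a stable class $\alpha$, and $c_2(\alpha,1)=a$.

Quillen [Q] proved that $H_i(GL_\infty(\mathbb F_p);\mathbb F_p)=0$ for $i>0$. So $E_\infty(z)$ vanishes in degree $i$, and $c_2(\alpha,1)$ is not the restriction of any stable class.

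## 6. Directions for future research

The argument of §3.3 gives no explicit value for the threshold in Theorem 1.1 (d).

**Question 6.1.** For the groups of §4.2, can this threshold be taken linear in $i$ and $m$?

For the centre of $\mathbb Z\mathcal S_n$, the degree zero part of $\mathcal A$ is the Farahat–Higman algebra, which is a polynomial ring over $\mathcal R$. We have not determined the ring structure of the whole algebra.

**Question 6.2.** What are generators and relations for the universal algebra of the rings $HH^*(\mathbb F_p\mathcal S_n)$?

## References

[AC] K. Aker, M. B. Can, *Generators of the Hecke algebra of $(S_{2n},B_n)$*, Adv. Math. 231 (2012). Corrigendum by M. B. Can and Ş. Özden, arXiv:1407.3700.

[BKL] D. Benson, R. Kessar, M. Linckelmann, *On the BV structure of the Hochschild cohomology of finite group algebras*, Pacific J. Math. 313 (2021).

[D] A. Dold, *Decomposition theorems for $S(n)$-complexes*, Ann. of Math. 75 (1962).

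[DF] M. Dołęga, V. Féray, *Gaussian fluctuations of Young diagrams and structure constants of Jack characters*, arXiv:1402.4615.

[FH] H. K. Farahat, G. Higman, *The centres of symmetric group rings*, Proc. Roy. Soc. A 250 (1959).

[FHL] J. Flake, N. Harman, R. Laugwitz, *The indecomposable objects in the center of Deligne's category $\operatorname{Rep}S_t$*, Proc. London Math. Soc. 126 (2023).

[H] N. Harman, *Stability and periodicity in the modular representation theory of symmetric groups*, arXiv:1509.06414.

[HS] N. Harman, A. Snowden, *Classical interpolation categories*, arXiv:2507.12216.

[IK] V. Ivanov, S. Kerov, *The algebra of conjugacy classes in symmetric groups, and partial permutations*, Zap. Nauchn. Sem. POMI 256 (1999).

[Ka] S. Kataoka, *Structure of derived Hecke algebras with coefficients in torsion-free profinite rings*, arXiv:2609.34589.

[KR] A. S. Kannan, C. Ryba, *Stable centres II: finite classical groups*, arXiv:2112.01467.

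[L] L. Lovász, *Operations with structures*, Acta Math. Acad. Sci. Hungar. 18 (1967).

[M] P.-L. Méliot, *Partial isomorphisms over finite fields*, J. Algebraic Combin. 40 (2014).

[Na] M. Nakaoka, *Decomposition theorem for homology groups of symmetric groups*, Ann. of Math. 71 (1960).

[Nag] R. Nagpal, *FI-modules and the cohomology of modular representations of symmetric groups*, arXiv:1505.04294.

[Ne] Yu. A. Neretin, *Algebras of conjugacy classes in symmetric groups*, arXiv:1604.05755.

[NS] R. Nagpal, A. Snowden, *Periodicity in the cohomology of symmetric groups via divided powers*, arXiv:1705.10028.

[NSS] R. Nagpal, S. V Sam, A. Snowden, *Periodicity in the cohomology of finite general linear groups via $q$-divided powers*, arXiv:1910.05690.

[Ö] Ş. Özden, *Stability of the Hecke algebra of wreath products*, arXiv:1910.10480.

[PS] A. Putman, S. V Sam, *Representation stability and finite linear groups*, arXiv:1408.3694.

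[Q] D. Quillen, *On the cohomology and K-theory of the general linear groups over a finite field*, Ann. of Math. 96 (1972).

[S] S. Schwede, *Splittings of global Mackey functors and regularity of equivariant Euler classes*, arXiv:2006.09435.

[SW] S. F. Siegel, S. J. Witherspoon, *The Hochschild cohomology ring of a group algebra*, Proc. London Math. Soc. 79 (1999).

[T1] O. Tout, *Polynomialité des coefficients de structure des algèbres de doubles-classes*, thesis, Université de Bordeaux, 2014, arXiv:1412.2075.

[T2] O. Tout, *A general framework for the polynomiality property of the structure coefficients of double-class algebras*, arXiv:1504.01546.

[Tr] T. Tradler, *The Batalin–Vilkovisky algebra on Hochschild cohomology induced by infinity inner products*, Ann. Inst. Fourier 58 (2008).

[V] A. Venkatesh, *Derived Hecke algebra and cohomology of arithmetic groups*, Forum Math. Pi 7 (2019).

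[W] W. Wang, *The Farahat–Higman ring of wreath products and Hilbert schemes*, Adv. Math. 187 (2004).

[WW] J. Wan, W. Wang, *Stability of the centers of group algebras of $GL_n(q)$*, arXiv:1805.08796.
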